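\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\QED}{\hfill$\square$\medskip}
\newcommand{\heading}[1]{\bigskip\centerline{\bf #1}\nopagebreak\medskip}

\begin{document}
\noindent Functional Analysis/Analyse Fonctionnelle
\bigskip\bigskip

\centerline{\large\bf A short proof of the classical limit theorem}
\centerline{\large\bf for Lie groupoid C$^*$-algebras}
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract } {\small Ramazan proved that the Poisson structure
attached to the Lie algebroid of a Lie groupoid $G$ is the classical limit of
a continuous field with generic fibre $C^*(G)$. We give a short proof in which
the regular representation is applied to oscillating functions. One
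first-order Taylor expansion yields both the Poisson bracket and the lower
semicontinuity of the norm. Upper semicontinuity comes from the definition of
the full norm.}
\medskip

\centerline{\bf Une preuve courte du th\'eor\`eme de limite classique}
\smallskip

\noindent{\bf R\'esum\'e } {\small Nous red\'emontrons le th\'eor\`eme de
limite classique de Ramazan en faisant agir la repr\'esentation
r\'eguli\`ere sur des fonctions oscillantes. Un seul d\'eveloppement de Taylor
\`a l'ordre un fournit le crochet de Poisson et la semi-continuit\'e
inf\'erieure de la norme.}
\medskip

\noindent{\it 2020 Mathematics Subject Classification.} Primary 46L65;
Secondary 22A22, 53D17, 46L87
\bigskip

We use Ramazan's notion of classical limit \cite{Ra}. A Poisson structure on
an algebra, commutative or not, is a Lie bracket obeying the Leibniz rule.
\medskip

\noindent{\bf Definition 1} {\em Let $(A_t)_{t\in I}$ be a continuous field of
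C$^*$-algebras over an interval $I\ni0$, with total space $A$. A Poisson
$*$-algebra $(A^0,\{\cdot,\cdot\})$ is its classical limit when the following
hold.
\begin{enumerate}
\item $A^0$ is contained in $A_0$ as a dense $*$-subalgebra.
\item Some dense subalgebra $\cA$ of $C_0(I,A)$ has these two properties:
\begin{enumerate}
\item the values $f_0$, $f\in\cA$, lie in $A^0$ and are dense in it;
\item for $f,g\in\cA$, the section $z(f,g)$ equal to $[f_t,g_t]/it$ at
$t\ne0$ and to $\{f_0,g_0\}$ at $0$ belongs to $\cA$, and $z$ is a Poisson
structure on $\cA$.
\end{enumerate}
\end{enumerate}}

\medskip
{\it Notation}

Manifolds are Hausdorff and second countable. Throughout, $G$ is a Lie
groupoid with unit space $M$, range map $r$ and source map $s$. The fibres
$G^x=r^{-1}(x)$ have dimension $m$. The Lie algebroid $\cG$ has fibres
$\cG_x=T_xG^x$. We write $\gamma\xi\in T_\gamma G^{r(\gamma)}$ for the left
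translate of $\xi\in\cG_{s(\gamma)}$ by $\gamma$. A section $X$ of $\cG$ gives
the vector field $X^L(\gamma)=\gamma X(s(\gamma))$, and the anchor $\rho$ and
the bracket of $\cG$ are defined by
\begin{equation}\label{algebroid}
X^L(a\circ s)=(\rho(X)a)\circ s\quad(a\in C^\infty(M)),\qquad
[X^L,Y^L]=[X,Y]^L .
\end{equation}

Fix a smooth positive density $\mu$ on the fibres of $\cG$. Its left
translates form a Haar system $(\lambda^x)$ on $G$. This identifies Connes'
algebra of half-densities \cite{Co} with $C_c^\infty(G)$, where
\[
(h*h')(\gamma)=\int h(\eta)h'(\eta^{-1}\gamma)\,d\lambda^{r(\gamma)}(\eta),
\qquad h^*(\gamma)=\overline{h(\gamma^{-1})}
\]
(see \cite[\S3]{LR}). Put
$\|h\|_I=\sup_x\max\bigl(\int|h|\,d\lambda^x,\int|h^*|\,d\lambda^x\bigr)$.
The algebra $C^*(G)$ is the completion for the largest C$^*$-seminorm
$\|\cdot\|$ bounded by $\|\cdot\|_I$ \cite[II.1]{Re}. The same definitions
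apply to $\cG$, viewed as a bundle of abelian groups with Haar system $\mu$.
For $x\in M$, the formula
\[
(\pi_x(h)u)(\gamma)=\int h(\eta)\,u(\gamma\eta)\,d\lambda^{s(\gamma)}(\eta)
\qquad(\gamma\in G^x)
\]
defines an action of the algebra $C_c^\infty(G)$ on $C^\infty(G^x)$. It also
defines the regular $*$-representation on $L^2(G^x,\lambda^x)$, which
satisfies $\|\pi_x(h)\|\le\|h\|$.
\medskip

The subject of this note is the main theorem of \cite{Ra}, which grew out of
a conjecture of Landsman (cf.\ \cite{La}).
\medskip

\noindent{\bf Theorem 1} {\em There is a continuous field of C$^*$-algebras
$(A_t)_{t\in\R}$, with $A_0=C^*(\cG)$ and $A_t=C^*(G)$ for $t\neq0$, whose
classical limit is the Schwartz convolution algebra $S(\cG)$ with its
canonical Poisson bracket.}
\medskip

In \cite{Ra}, continuity rests on Renault's disintegration theorem and
Blanchard's work on $C(X)$-algebras. The commutator is computed from a
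Baker--Campbell--Hausdorff formula for $G$, and is then matched with a local
expression of the bracket that involves structure functions and derivatives
of $\mu$. A detailed account is given by Landsman and Ramazan \cite{LR}. We
keep their field and their algebra $\cA$, but need none of these steps. The
reason is that the delicate first-order terms can be left inside a single
scalar function, which cancels from the commutator without being computed.

The tools are classical. Testing an operator on oscillating functions is
H\"ormander's way of defining symbols \cite{Ho}, and it is the usual way to
bound a norm from below by a symbol (for groupoids, see for instance
\cite{Na}). Lemma~2 is a form of the fact that translation to the units is a
Poisson map from $T^*G^x$ to $\cG^*$. Nistor, Weinstein and Xu \cite{NWX} use
this fact in their pseudodifferential calculus. Upper semicontinuity is
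deduced from a universal property in \cite{Ri}, and the $\limsup$ seminorm
used below is familiar from asymptotic morphisms \cite{CH}. What is proposed
here is their combination into a direct proof of Theorem~1.

\heading{1. The Poisson bracket on $\cG^*$}

Regard functions $a,b$ on $M$ as functions on $\cG^*$ that are constant on the
fibres, and sections $X,Y$ of $\cG$ as functions that are linear on the
fibres. Their differentials span every cotangent space of $\cG^*$. The
canonical Poisson structure \cite{CDW} is determined by
\begin{equation}\label{poisson}
\{a,b\}=0,\qquad\{X,a\}=\rho(X)a,\qquad\{X,Y\}=[X,Y].
\end{equation}
The fibrewise Fourier transform
\[
\widehat h(p)=\int_{\cG_y}h(\xi)\,e^{-i\langle p,\xi\rangle}\,d\mu(\xi)
\qquad(p\in\cG_y^*)
\]
extends to an isomorphism $C^*(\cG)\cong C_0(\cG^*)$. This standard fact is
part of the setting of Theorem~1; its proof is recalled in Remark~1.

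The Schwartz space $S(E)$ of a vector bundle $E\to M$ consists of the smooth
functions supported over a compact subset of $M$ whose derivatives, in local
trivializations, all decay rapidly along the fibres, locally uniformly on $M$.
The Fourier transform maps $S(\cG)$ onto $S(\cG^*)$. The latter is a Poisson
$*$-algebra, since the local coefficients of (\ref{poisson}) are affine in
$p$. The canonical bracket of $S(\cG)$ is defined by
$\widehat{\{h,h'\}}=\{\widehat h,\widehat{h'}\}$. We use only this formula and
the inclusions $C_c^\infty(\cG)\subset S(\cG)\subset C^*(\cG)$, so the precise
decay conditions are immaterial.

A {\em phase} is a real function $\phi\in C^\infty(G^x)$, for some $x\in M$.
It defines a smooth map $\Phi:G^x\to\cG^*$ by
\[
\Phi(\gamma)\in\cG^*_{s(\gamma)},\qquad
\langle\Phi(\gamma),\xi\rangle=d\phi(\gamma\xi).
\]
Since $\Phi(x)=d\phi_x$, every point of $\cG^*$ equals $\Phi(x)$ for some $x$
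and some phase. For $F\in C^\infty(\cG^*)$ and $p\in\cG_y^*$, let
$F'(p)\in\cG_y\otimes\mathbb C$ be the derivative of $F$ along the fibre.
Define a function and a complex vector field on $G^x$ by
\[
F_\phi=F\circ\Phi,\qquad V_F(\gamma)=\gamma F'(\Phi(\gamma)).
\]

\noindent{\bf Lemma 2} {\em For all $F,H\in C^\infty(\cG^*)$ we have
$V_FH_\phi-V_HF_\phi=\{F,H\}_\phi$.}
\medskip

\noindent{\bf Proof } At a point $\gamma$, each side is an antisymmetric
bilinear function of the differentials of $F$ and $H$ at $\Phi(\gamma)$. It is
therefore enough to check the three cases in (\ref{poisson}). We have
$a_\phi=a\circ s$, $V_a=0$, $X_\phi=X^L\phi$ and $V_X=X^L$. The three cases
thus read
\[
0=0,\qquad X^L(a\circ s)=(\rho(X)a)\circ s,\qquad
X^LY^L\phi-Y^LX^L\phi=[X,Y]^L\phi,
\]
and they hold by (\ref{algebroid}). \QED

\heading{2. The tangent groupoid near $t=0$}

Choose a tubular neighbourhood of $M$ adapted to $r$. This is an open
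embedding $\eps:\cG\to G$ that maps each $\cG_y$ into $G^y$, in such a way
that the curve $t\mapsto\eps(t\xi)$ starts at $y$ with velocity $\xi$. (Take a
fibrewise exponential map as in \cite[\S2]{LR}, and first shrink $\cG$ into
its domain by a map equal to the identity near the zero section.)

The tangent groupoid of Connes and Hilsum--Skandalis \cite{Co,HS} is the union
of groupoids
\[
\tilde G=(\cG\times\{0\})\sqcup(G\times(\R\setminus\{0\})).
\]
It is a Lie groupoid over $M\times\R$ for the smooth structure in which
$G\times(\R\setminus\{0\})$ is an open submanifold and
\[
\Psi:\cG\times\R\to\tilde G,\qquad\Psi(\xi,0)=(\xi,0),\qquad
\Psi(\xi,t)=(\eps(t\xi),t)\quad(t\ne0)
\]
is an open embedding (see also \cite{La,LR}). Write $\eps^*\lambda=J\mu$,
where $J$ is smooth, positive and equal to $1$ on the zero section. The
measures $|t|^{-m}\lambda$ for $t\ne0$ and $\mu$ for $t=0$ become
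$J(t\xi)\,d\mu(\xi)$ in the chart $\Psi$. So they form a smooth Haar system on
$\tilde G$.

Let $\cA=C_c^\infty(\tilde G)$ be the resulting convolution $*$-algebra. For
$f\in\cA$ put
\[
f_0=f(\cdot,0)\in C_c^\infty(\cG),\qquad
f_t=|t|^{-m}f(\cdot,t)\in C_c^\infty(G)\quad(t\ne0).
\]
Each map $f\mapsto f_t$ is a $*$-homomorphism. It is onto $C_c^\infty(\cG)$ or
$C_c^\infty(G)$, because the fibre over $t$ is a closed submanifold of
$\tilde G$.

The part of the support of $f$ outside the image of $\Psi$ is compact and
misses $t=0$. Hence, for small $|t|$, the function $J(t\xi)f(\Psi(\xi,t))$
agrees with some $k\in C_c^\infty(\cG\times\R)$, and $k(\cdot,0)=f_0$. For
small $t\ne0$, all $y\in M$ and all $v\in C(G^y)$, a change of variables gives
\begin{equation}\label{chart}
\int_{G^y}f_t\,v\,d\lambda^y=\int_{\cG_y}k(\xi,t)\,v(\eps(t\xi))\,d\mu(\xi).
\end{equation}
In the same way $\int|f_t|\,d\lambda^y=\int_{\cG_y}|k(\xi,t)|\,d\mu(\xi)$,
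which tends to $\int_{\cG_y}|f_0|\,d\mu$ uniformly in $y$. Applying this to
$f$ and to $f^*$, we get
\begin{equation}\label{Inorm}
\lim_{t\to0}\|f_t\|_I=\|f_0\|_I .
\end{equation}

Now fix a phase $\phi$ on $G^x$. For $f\in\cA$, $u\in C^\infty(G^x\times\R)$
and $t\neq0$, set
\[
(T_fu)(\cdot,t)=e^{i\phi/t}\,\pi_x(f_t)\bigl(e^{-i\phi/t}u(\cdot,t)\bigr),
\qquad\sigma_f=T_f1 .
\]
The next proposition is the only expansion we need. In it, $O(t^2)$ refers to
$t\to0$ at a fixed point of $G^x$.
\medskip

\noindent{\bf Proposition 3} {\em The function $T_fu$ extends smoothly to
$G^x\times\R$. With $F=\widehat{f_0}$, we have}
\[
\sigma_f(\cdot,0)=F_\phi,\qquad T_fu=\sigma_f\,u+it\,V_Fu+O(t^2).
\]

\noindent{\bf Proof } Smoothness at $t\ne0$ is clear. For small $t\ne0$,
formula (\ref{chart}) gives
\begin{equation}\label{T}
(T_fu)(\gamma,t)=\int_{\cG_{s(\gamma)}}k(\xi,t)\,e^{-i\theta(\gamma,\xi,t)}\,
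u(\gamma\eps(t\xi),t)\,d\mu(\xi),
\end{equation}
where $\theta(\gamma,\xi,t)=\bigl(\phi(\gamma\eps(t\xi))-\phi(\gamma)\bigr)/t$.
The curve $t\mapsto\gamma\eps(t\xi)$ starts at $\gamma$ with velocity
$\gamma\xi$. So $\theta$ extends smoothly to $t=0$, with value
$\langle\Phi(\gamma),\xi\rangle$. As $k$ has compact support, the right side
of (\ref{T}) is smooth in $(\gamma,t)$. For $u=1$ and $t=0$ it equals
$F(\Phi(\gamma))$.

Substitute in (\ref{T}) the Taylor expansion
\[
u(\gamma\eps(t\xi),t)=u(\gamma,t)+t\,du_t(\gamma\xi)+O(t^2),
\qquad u_t=u(\cdot,t),
\]
which is uniform for $\xi$ in compact sets. The first term contributes exactly
$\sigma_fu$. In the second term, replacing $ke^{-i\theta}$ by its value at
$t=0$ costs $O(t^2)$. Since
\[
\int\xi\,f_0(\xi)\,e^{-i\langle p,\xi\rangle}\,d\mu(\xi)=iF'(p),
\]
what remains is $it\,du_t\bigl(\gamma F'(\Phi(\gamma))\bigr)=it\,V_Fu$. \QED

\heading{3. The field $(A_t)$ and its classical limit}

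\noindent{\bf Proposition 4} {\em For every $f\in\cA$, the function
$t\mapsto\|f_t\|$ is continuous on $\R$.}
\medskip

\noindent{\bf Proof } Away from $0$, the map $t\mapsto f_t$ is continuous for
$\|\cdot\|_I$, hence for $\|\cdot\|$. It remains to let $t\to0$ through
nonzero values.

{\it Upper bound.} The formula $N(f)=\limsup_{t\to0}\|f_t\|$ defines a
C$^*$-seminorm on $\cA$, and $N(f)\le\|f_0\|_I$ by (\ref{Inorm}). So $N$
descends to a C$^*$-seminorm on $C_c^\infty(\cG)$ bounded by $\|\cdot\|_I$.
The norm of $C^*(\cG)$ is the largest such seminorm, so $N(f)\le\|f_0\|$.

{\it Lower bound.} Let $F=\widehat{f_0}$ and $p\in\cG_x^*$, and choose a phase
with $\Phi(x)=p$. Let $u\in C_c^\infty(G^x)$ be a unit vector of $L^2(G^x)$,
regarded as independent of $t$. Test $\pi_x(f_t)$ on the unit vector
$e^{-i\phi/t}u$. By Proposition~3,
\[
\|f_t\|\ \ge\ \Bigl|\int(T_fu)(\cdot,t)\,\bar u\,d\lambda^x\Bigr|
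\ \longrightarrow\ \Bigl|\int F_\phi\,|u|^2\,d\lambda^x\Bigr|\qquad(t\to0).
\]
Shrinking the support of $u$ to $x$ gives $\liminf_{t\to0}\|f_t\|\ge|F(p)|$.
The supremum of $|F(p)|$ over $p$ is $\|f_0\|$. \QED

\noindent{\bf Lemma 5} {\em For $f,g\in\cA$ there is a unique $z\in\cA$ with
$f*g-g*f=itz$. It satisfies $z_0=\{f_0,g_0\}$.}
\medskip

\noindent{\bf Proof } The algebra $C_c^\infty(\cG)$ is commutative, so
$f*g-g*f$ vanishes on the zero set of the submersion $t:\tilde G\to\R$. Its
quotient $z$ by $it$ is therefore smooth, and has the same compact support.

Put $F=\widehat{f_0}$ and $H=\widehat{g_0}$, and fix a phase. By construction
$T_{f*g}=T_fT_g$ and $T_{itz}=it\,T_z$. Apply these operators to the function
$1$ and use Proposition~3:
\[
it\,\sigma_z=T_f\sigma_g-T_g\sigma_f
=(\sigma_f\sigma_g-\sigma_g\sigma_f)+it\,(V_F\sigma_g-V_H\sigma_f)+O(t^2).
\]
The first parenthesis is zero. Divide by $it$ and let $t\to0$. With Lemma~2,
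this gives
\[
(\widehat{z_0})_\phi=V_FH_\phi-V_HF_\phi=\{F,H\}_\phi .
\]
Every point of $\cG^*$ is of the form $\Phi(x)$, so
$\widehat{z_0}=\{F,H\}$. \QED

\noindent{\bf Proof of Theorem 1 } Let $A_0=C^*(\cG)$ and $A_t=C^*(G)$ for
$t\ne0$, and identify $f\in\cA$ with the section $(f_t)_{t\in\R}$. These
sections form a $*$-algebra, their values are dense in each fibre, and their
norms are continuous by Proposition~4. Any such family consists of continuous
sections for a unique structure of continuous field of C$^*$-algebras
\cite[10.2.3, 10.3.2]{Di}. The elements of $\cA$ have compact support in $t$,
so $\cA\subset C_0(\R,A)$. Since $\cA$ is fibrewise dense and stable under
multiplication by $C_c^\infty(\R)$, a partition of unity shows that it is
dense in $C_0(\R,A)$.

We have $\{f_0:f\in\cA\}=C_c^\infty(\cG)\subset S(\cG)\subset A_0$, and
$C_c^\infty(\cG)$ is dense in $A_0$. This gives conditions 1 and 2(a).
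Lemma~5 says that the section $z(f,g)$ of Definition~1 belongs to $\cA$.
Antisymmetry, the Jacobi identity and the Leibniz rule for $z$ hold at
$t\ne0$, where $z$ is a multiple of the commutator. They hold at $t=0$ by
continuity. This gives 2(b). \QED

\noindent{\bf Remark 1 } No amenability theorem is needed for the isomorphism
$C^*(\cG)\cong C_0(\cG^*)$; the usual polynomial growth argument suffices. Let
$h=h^*\in C_c^\infty(\cG)$. In each fibre, the support of $h^{*n}$ has measure
$O(n^m)$, uniformly on $M$. By Cauchy--Schwarz and Plancherel, for $n=2^j$,
\[
\|h\|^n=\|h^{*n}\|\le\|h^{*n}\|_I\le C\,n^{m/2}\,\|\widehat h\|_\infty^{\,n-1}.
\]
Hence $\|h\|\le\|\widehat h\|_\infty$, and the C$^*$-identity extends this to
all $h$. The reverse inequality holds because $h\mapsto\|\widehat h\|_\infty$
is a C$^*$-norm bounded by $\|\cdot\|_I$. The range is dense by
Stone--Weierstrass.
\medskip

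\noindent{\bf Remark 2 } Other conventions for the sign of (\ref{poisson}) or
for the Fourier transform, such as those behind the factors $2\pi$ in
\cite{Ra}, multiply the bracket by a real constant $c\neq0$. The theorem then
holds with the sections $t\mapsto f_{ct}$.
\medskip

\noindent{\bf Remark 3 } The lower bound in Proposition~4 uses only regular
representations, and the reduced norm is at most the full norm. So the same
proof gives Theorem~1 with $C_r^*(G)$ in place of $C^*(G)$, a variant also
treated in \cite{La,LR}.

\end{document}
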